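\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PN}{\mathscr{P}_N}
\newcommand{\QN}{\mathscr{Q}_N}
\newcommand{\est}{f_{M,N}^{\lambda}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\supp}{supp}

\title{Density estimation in RKHS and Korobov spaces:\\ a short proof by two orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

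\begin{abstract}
A short proof is given of the mean integrated squared error bounds of Kazashi and Nobile for density estimation in a reproducing kernel Hilbert space. A comparison of two orthogonal projections removes the approximation space from the problem, and what remains is one scalar calculation. Both of their general bounds follow at once, with all constants equal to one. The application to weighted Korobov spaces is also proved from scratch, including the lattice interpolation estimate. There, the assertion that the constant is independent of the dimension is shown to need a restriction on the parameters, and is proved under that restriction.
\end{abstract}

\section{Introduction}

In this paper, we give an elementary and self-contained proof of the error bounds of Kazashi and Nobile \cite{KN} for a kernel-based density estimator. These bounds are of interest in high dimensions, because in weighted Korobov spaces they lead to convergence rates that do not deteriorate with the number of variables.

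Let $Y_1,\dots,Y_M$ be an i.i.d.\ sample from a density $f$ that belongs to the reproducing kernel Hilbert space (RKHS) $\cN_K$ of a kernel $K$. Fix points $x_1,\dots,x_N$ and a parameter $\lambda>0$, and put $V_N:=\operatorname{span}\{K(x_n,\cdot)\mid n=1,\dots,N\}$. The estimator of \cite{KN}, which adapts a finite element method of Hegland et al.~\cite{HHR}, is the function $\est\in V_N$ satisfying
\begin{equation}\label{eq:est}
\langle\est,v\rangle_{L^2}+\lambda\langle\est,v\rangle_K=\frac1M\sum_{m=1}^M v(Y_m)\quad\text{for all }v\in V_N.
\end{equation}
The main theorem of that paper, \cite[Theorem~3.6]{KN}, consists of two bounds on the mean integrated squared error (MISE). With $\PN$ the $\cN_K$-orthogonal projection onto $V_N$, and with the space $\cN_K^2$ and the constant $\kappa_\tau$ defined in Section~\ref{sec:setting}, they read
\begin{align}
\bbE\|\est-f\|_{L^2}^2&\le\|\PN f-f\|_{L^2}^2+\lambda\|f\|_K^2+\frac{\kappa_\tau}{M\lambda^\tau},\label{eq:KN1}\\
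\bbE\|\est-f\|_{L^2}^2&\le3\|\PN f-f\|_{L^2}^2+8\lambda^2\|f\|_{\cN_K^2}^2+\frac{\kappa_\tau}{M\lambda^\tau}.\label{eq:KN2}
\end{align}

The proof in \cite{KN} estimates the bias twice, once for each bound. For the variance, it identifies the duals of a scale of Hilbert spaces, computes the second moment of the empirical functional in a dual norm, and applies an interpolation inequality. We know of no other proof; the later work of Ye et al.~\cite{YTWH} on non-periodic densities quotes the theorem. For Korobov spaces, \cite[Theorem~4.3]{KN} needs in addition an estimate for kernel interpolation at lattice points. Kaarnioja et al.~\cite{KKKNS} derive that estimate from the optimality of kernel interpolation and from the analysis of a truncated Fourier algorithm by Cools et al.~\cite{CKNS}; see also Kuo et al.~\cite{KMN}.

Our proof rests on one deterministic inequality. If $g$ solves \eqref{eq:est} with $V_N$ replaced by the whole of $\cN_K$, then for every realization of the sample
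\[
\|\est-f\|_{L^2}^2\le\|\PN f-f\|_{L^2}^2+\bigl(\|g-f\|_{L^2}^2+\lambda\|g-f\|_K^2\bigr).
\]
This follows from the Pythagorean theorem. The bracket does not involve $V_N$, and its expectation can be read off from the coefficients of $g$. Thus \eqref{eq:KN1} and \eqref{eq:KN2} are obtained together, with $1$ in place of $3$ and $8$; see Theorem~\ref{thm:general}. In Korobov spaces, we bound the interpolation error by applying the lattice rule to its square, so that no auxiliary algorithm is required.

Several ingredients are known. The function $g$ appears in \cite[Section~3.4]{KN}, as a limiting case discussed after the error analysis. It is a shrinkage series estimator of the kind studied by Wahba \cite{Wahba}, and our calculation for it is the standard one. Viewing a discretized Tikhonov solution as an energy projection of the undiscretized one is classical; see Groetsch \cite[Chapter~4]{Groetsch}. A related three-term bound for Nystr\"om regression was obtained by operator inequalities in Rudi et al.~\cite{RCR}. Controlling an $L^2$-norm through the cubature error of a square is an idea used, for example, by Temlyakov \cite{Tem}. The lattice criterion goes back to Dick et al.~\cite{DKKS}, and its splitting, the greedy construction and the averaging principle are those of \cite{CKNS}. What we add is the comparison of projections in Lemma~\ref{lem:proj} and the short arguments for Lemmas~\ref{lem:zero} and~\ref{lem:cbc}. No result of the papers cited is assumed in the proofs.

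The paper proceeds as follows. Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:general} proves the main theorem. Section~\ref{sec:kor} treats Korobov spaces and corrects one clause of \cite[Theorem~4.3]{KN}. Section~\ref{sec:concl} contains closing comments.

\section{The setting and the estimator}\label{sec:setting}

\subsection{Reproducing kernel Hilbert space}

Let $(D,\mathcal B,\mu)$ be a measure space and write $L^2:=L^2_\mu(D)$. As in \cite{KN}, the kernel has an expansion
\[
K(x,x')=\sum_\ell\beta_\ell\,\varphi_\ell(x)\varphi_\ell(x'),\quad x,x'\in D,
\]
where $(\beta_\ell)$ is a bounded sequence of positive numbers, $\{\varphi_\ell\}$ is orthonormal in $L^2$, and $\{\sqrt{\beta_\ell}\varphi_\ell\}$ is an orthonormal basis of $\cN_K$. Every $v\in\cN_K$ then equals $\sum_\ell v_\ell\varphi_\ell$, in $\cN_K$ and in $L^2$, with $v_\ell:=\langle v,\varphi_\ell\rangle_{L^2}$. Hence the inner product on the left of \eqref{eq:est} is diagonal:
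\begin{equation}\label{eq:ip}
\langle u,v\rangle_\lambda:=\langle u,v\rangle_{L^2}+\lambda\langle u,v\rangle_K=\sum_\ell\Bigl(1+\frac{\lambda}{\beta_\ell}\Bigr)u_\ell v_\ell,\quad u,v\in\cN_K.
\end{equation}
Its norm $\|\cdot\|_\lambda$ is equivalent to $\|\cdot\|_K$. For $s\ge1$, let $\cN_K^s$ consist of those $v\in\cN_K$ for which
\[
\|v\|_{\cN_K^s}^2:=\sum_\ell\beta_\ell^{-s}v_\ell^2<\infty,
\]
so that $\cN_K^1=\cN_K$ with the same norm.

\subsection{The estimator as a projection}

Let $Y_1,\dots,Y_M$ be independent with density $f\in\cN_K$ with respect to $\mu$. For $\tau\in(0,1]$ put $K_\tau(x,x):=\sum_\ell\beta_\ell^\tau\varphi_\ell(x)^2$ and
\begin{equation}\label{eq:kappa}
\kappa_\tau:=\int_DK_\tau(x,x)f(x)\,\mathrm d\mu(x)=\sum_\ell\beta_\ell^\tau\,\bbE[\varphi_\ell(Y_1)^2].
\end{equation}
Point evaluations are continuous on $\cN_K$. By the Riesz theorem, each realization of the sample therefore determines a unique $g\in\cN_K$ with
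\begin{equation}\label{eq:g}
\langle g,v\rangle_\lambda=\frac1M\sum_{m=1}^Mv(Y_m)\quad\text{for all }v\in\cN_K.
\end{equation}
Equation \eqref{eq:est} now says that $\langle g-\est,v\rangle_\lambda=0$ for all $v\in V_N$. In other words,
\begin{equation}\label{eq:Q}
\est=\QN g,
\end{equation}
where $\QN$ is the $\langle\cdot,\cdot\rangle_\lambda$-orthogonal projection of $\cN_K$ onto $V_N$.

\section{General error estimate}\label{sec:general}

\subsection{Comparison of the two projections}

The projection $\QN$ gives the best approximation in $\|\cdot\|_\lambda$, and $\PN$ gives the best approximation in $\|\cdot\|_K$. We use each of these facts once.

\begin{lemma}\label{lem:proj}
For any $f,g\in\cN_K$ and $\lambda>0$ we have
\[
\|\QN g-f\|_{L^2}^2\le\|\PN f-f\|_{L^2}^2+\|g-f\|_\lambda^2.
\]
\end{lemma}

\begin{proof}
By the Pythagorean theorem and $\PN f\in V_N$,
\[
\|\QN g-f\|_\lambda^2=\|\QN f-f\|_\lambda^2+\|\QN(g-f)\|_\lambda^2\le\|\PN f-f\|_\lambda^2+\|g-f\|_\lambda^2.
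\]
Since $\QN g\in V_N$, we also have $\lambda\|\QN g-f\|_K^2\ge\lambda\|\PN f-f\|_K^2$. Subtracting the second inequality from the first gives the claim.
\end{proof}

\subsection{MISE estimate}

It remains to take the expectation of $\|g-f\|_\lambda^2$, which we do one coefficient at a time.

\begin{theorem}\label{thm:general}
Let $s\in[1,2]$ and $\tau\in(0,1]$. Suppose that the density $f$ is in $\cN_K^s$ and that $\kappa_\tau<\infty$. Then, for any points $x_1,\dots,x_N\in D$ and any $\lambda>0$, the solution of \eqref{eq:est} satisfies
\begin{equation}\label{eq:main}
\bbE\|\est-f\|_{L^2}^2\le\|\PN f-f\|_{L^2}^2+\lambda^s\|f\|_{\cN_K^s}^2+\frac{\kappa_\tau}{M\lambda^\tau}.
\end{equation}
\end{theorem}

\begin{proof}
Put $t_\ell:=\lambda/\beta_\ell$. Taking $v=\varphi_\ell$ in \eqref{eq:g} shows that $(1+t_\ell)g_\ell=\frac1M\sum_m\varphi_\ell(Y_m)$, a sample mean with expectation $f_\ell$. Thus $(1+t_\ell)(g_\ell-f_\ell)$ has mean $-t_\ell f_\ell$ and variance at most $\bbE[\varphi_\ell(Y_1)^2]/M$. By \eqref{eq:ip},
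\[
\bbE\|g-f\|_\lambda^2=\sum_\ell(1+t_\ell)\,\bbE[(g_\ell-f_\ell)^2]
\le\sum_\ell\frac{t_\ell^2f_\ell^2}{1+t_\ell}+\frac1M\sum_\ell\frac{\bbE[\varphi_\ell(Y_1)^2]}{1+t_\ell}.
\]
We have $1+t\ge t^a$ for $t>0$ and $a\in[0,1]$. With $a=2-s$, the first sum is at most $\sum_\ell t_\ell^sf_\ell^2=\lambda^s\|f\|_{\cN_K^s}^2$. With $a=\tau$, the second sum is at most $\kappa_\tau/\lambda^\tau$ by \eqref{eq:kappa}. Now \eqref{eq:Q} and Lemma~\ref{lem:proj} give \eqref{eq:main}.
\end{proof}

The case $s=1$ is \eqref{eq:KN1}, and the case $s=2$ implies \eqref{eq:KN2}. This proves \cite[Theorem~3.6]{KN} in full. The further hypothesis made there, that the right-hand side of \eqref{eq:g} is a continuous functional on a larger space $\cN_K^\tau$, has not been used.

\section{Application to weighted Korobov spaces}\label{sec:kor}

We now take $D=[0,1]^d$ with the Lebesgue measure. Let $\alpha>1$, and let $\gamma_\fu\ge0$ be weights indexed by the finite sets $\fu\subset\mathbb N$, with $\gamma_\emptyset=1$. The Korobov kernel is
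\[
K(\bx,\bx')=\sum_{\bh\in\mathbb Z^d}\rho(\bh)\,\mathrm e^{2\pi i\bh\cdot(\bx-\bx')},\qquad
\rho(\bh):=\gamma_{\supp\bh}\prod_{j\in\supp\bh}|h_j|^{-\alpha},
\]
where $\supp\bh:=\{j\mid h_j\ne0\}$. For $\theta>1/\alpha$ define
\[
A_\theta:=\sum_{\bh\in\mathbb Z^d}\rho(\bh)^\theta=\sum_{\fu\subseteq\{1,\dots,d\}}\gamma_\fu^\theta\,[2\zeta(\alpha\theta)]^{|\fu|}\in[1,\infty),
\qquad C_\theta:=\bigl(\sqrt{10}\,A_\theta\bigr)^{1/\theta},
\]
with $\zeta$ the Riemann zeta function.

This kernel fits Section~\ref{sec:setting}. The $\varphi_\ell$ are the constant $1$ and the functions $\sqrt2\cos(2\pi\bh\cdot\bx)$ and $\sqrt2\sin(2\pi\bh\cdot\bx)$, for one $\bh$ from each nonzero pair $\pm\bh$ with $\rho(\bh)>0$, and the corresponding $\beta_\ell$ is $\rho(\bh)$. In terms of Fourier coefficients, $\|v\|_{\cN_K^s}^2=\sum_{\bh}\rho(\bh)^{-s}|\widehat v(\bh)|^2$. Here and below, frequencies with $\rho(\bh)=0$ do not occur in $v$ and are left out. Since $K_\tau(\bx,\bx)=A_\tau$ for all $\bx$, we have
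\begin{equation}\label{eq:kappaA}
\kappa_\tau=A_\tau\quad\text{for }\tau\in(1/\alpha,1].
\end{equation}

Only the projection error is left to estimate. Let $N$ be prime, and let $\bx_n:=n\bz/N\bmod1$, $n=1,\dots,N$, be the rank-$1$ lattice generated by $\bz\in\{1,\dots,N-1\}^d$. All congruences are modulo $N$. The quality of $\bz$ is measured by
\[
S(\bz):=\sum_{\bh\ne\bk,\ (\bh-\bk)\cdot\bz\equiv0}\rho(\bh)\rho(\bk).
\]

\begin{lemma}\label{lem:zero}
If $v\in\cN_K$ vanishes at $\bx_1,\dots,\bx_N$, then $\|v\|_{L^2}^2\le S(\bz)^{1/2}\|v\|_K^2$.
\end{lemma}

\begin{proof}
The Fourier series of $v$ converges absolutely, because $A_1<\infty$. The lattice average of $\mathrm e^{2\pi i\bh\cdot\bx}$ is $1$ if $\bh\cdot\bz\equiv0$ and $0$ otherwise. Therefore
\[
0=\frac1N\sum_{n=1}^N|v(\bx_n)|^2=\|v\|_{L^2}^2+\sum_{\bh\ne\bk,\ (\bh-\bk)\cdot\bz\equiv0}\widehat v(\bh)\overline{\widehat v(\bk)}.
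\]
By the Cauchy--Schwarz inequality, the modulus of the last sum is at most
\[
S(\bz)^{1/2}\biggl(\sum_{\bh,\bk}\frac{|\widehat v(\bh)|^2}{\rho(\bh)}\,\frac{|\widehat v(\bk)|^2}{\rho(\bk)}\biggr)^{1/2}=S(\bz)^{1/2}\|v\|_K^2.\qedhere
\]
\end{proof}

To choose $\bz$, let $E_j$ be the set of pairs $(\bh,\bk)$ with $h_j\ne k_j$ and $h_i=k_i$ for all $i>j$. Then $S(\bz)=T_1+\dots+T_d$, where
\[
T_j:=\sum_{(\bh,\bk)\in E_j,\ (\bh-\bk)\cdot\bz\equiv0}\rho(\bh)\rho(\bk)
\]
depends on $z_1,\dots,z_j$ only. For $j=1,\dots,d$ in turn, choose $z_j\in\{1,\dots,N-1\}$ to minimize $T_j$. This is the component-by-component (CBC) construction of \cite{CKNS}, which is the one used in \cite{KN}.

\begin{lemma}\label{lem:cbc}
The CBC vector satisfies $S(\bz)^\theta\le10A_\theta^2/N$ for every $\theta\in(1/\alpha,1]$.
\end{lemma}

\begin{proof}
Let $W_j$ be the sum of $[\rho(\bh)\rho(\bk)]^\theta$ over $E_j$, and let $R_j$ be the part of this sum with $h_j\equiv k_j$. If $h_j\not\equiv k_j$, then at most one value of $z_j$ gives $(\bh-\bk)\cdot\bz\equiv0$, since $N$ is prime. Using $(\sum a_i)^\theta\le\sum a_i^\theta$ and bounding the minimum over $z_j$ by the average, we get
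\[
T_j^\theta\le\frac{W_j}{N-1}+R_j.
\]
A pair counted in $R_j$ has $|h_j-k_j|\ge N$. By symmetry, $R_j\le2R_j'$, where $R_j'$ is the part of $R_j$ with $|h_j|\ge N/2$.

Fix $\bk$ and all coordinates of $\bh$ except $h_j$, with $h_i=k_i$ for $i>j$. For $h_j\ne0$ the summand is $c|h_j|^{-\alpha\theta}$, with $c\ge0$ independent of $h_j$. These terms contribute at least $c\,\zeta(\alpha\theta)$ to $W_j$, because either the positive or the negative integers avoid $k_j$. Among the integers $h_j\equiv k_j$ of a given sign with $|h_j|\ge N/2$, the $n$-th smallest in modulus has $|h_j|\ge nN/2$. So the contribution to $R_j'$ is at most
\[
2c\sum_{n\ge1}(nN/2)^{-\alpha\theta}\le\frac4N\,c\,\zeta(\alpha\theta).
\]
Hence $R_j\le8W_j/N$ and $T_j^\theta\le10W_j/N$. Finally, $S(\bz)^\theta\le\sum_jT_j^\theta$ and $\sum_jW_j\le A_\theta^2$.
\end{proof}

For $f\in\cN_K$, the function $f-\PN f$ is $\cN_K$-orthogonal to each $K(\bx_n,\cdot)$, and so it vanishes on the lattice. The two lemmas thus give, for $\theta\in(1/\alpha,1]$,
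\begin{equation}\label{eq:interp}
\|\PN f-f\|_{L^2}^2\le C_\theta N^{-1/(2\theta)}\|\PN f-f\|_K^2\le C_\theta N^{-1/(2\theta)}\|f\|_K^2.
\end{equation}

\begin{theorem}\label{thm:kor}
Let $N$ be prime and let $\bz$ be the CBC vector. Fix $\delta\in(0,\alpha/4)$, $\tau\in(1/\alpha,1]$, and any $\theta$ with $1/\alpha<\theta\le\min\{\tau,1/(\alpha-4\delta)\}$. Then, for $s\in[1,2]$, any density $f\in\cN_K^s$ and any $\lambda>0$, we have
\[
\bbE\|\est-f\|_{L^2}^2\le C_\theta\biggl(\frac{\|f\|_K^2}{N^{\alpha/2-2\delta}}+\lambda^s\|f\|_{\cN_K^s}^2+\frac1{M\lambda^\tau}\biggr).
\]
The constant $C_\theta$ is bounded independently of $d$ if
\begin{equation}\label{eq:sum}
\sum_{\fu\subset\mathbb N,\ |\fu|<\infty}\gamma_\fu^\theta\,[2\zeta(\alpha\theta)]^{|\fu|}<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Insert \eqref{eq:kappaA} and \eqref{eq:interp} into \eqref{eq:main}, and note that $1/(2\theta)\ge\alpha/2-2\delta$ and $1\le A_\tau\le A_\theta^{\tau/\theta}\le C_\theta$.
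\end{proof}

Every density on $[0,1]^d$ has $\|f\|_{L^2}\ge1$. Hence the cases $s=1$ and $s=2$ give the two inequalities of \cite[Theorem~4.3]{KN}, for all $\delta$ and $\tau$ admitted there. The dependence on $d$ needs a comment.

\begin{remark}\label{rem:dim}
In \cite[Theorem~4.3]{KN} the constant is said to be bounded in $d$, for every $\tau\in(1/\alpha,1]$, under \eqref{eq:sum} with an extra factor $\max(|\fu|,1)$ and with the exponent $\theta_0:=1/(\alpha-4\delta)$. For $s=2$ the analogous condition is imposed on the weights $\gamma_\fu^2$ and the smoothness $2\alpha$, which amounts to $\theta_0:=1/(\alpha-2\delta)$. If $\tau\ge\theta_0$, Theorem~\ref{thm:kor} with $\theta=\theta_0$ proves this assertion, without the extra factor.

If $\tau<\theta_0$, the assertion is false. Take $\sigma\in(\tau,\theta_0)$ and $\gamma_\fu=\prod_{j\in\fu}j^{-1/\sigma}$. The sum in the condition is then at most $\prod_{j\ge1}(1+4\zeta(\alpha\theta_0)j^{-\theta_0/\sigma})<\infty$. Let $f\equiv1$, $M=1$ and $\lambda=d^{-1/\sigma}$. By \eqref{eq:g}, $|\widehat g(\bh)|=\rho(\bh)/(\rho(\bh)+\lambda)\ge1/2$ for the $2d$ unit vectors $\bh\in\mathbb Z^d$, and so $\|g-f\|_{L^2}^2\ge d/2$. Lemma~\ref{lem:proj} and \eqref{eq:interp}, both with $g$ in place of $f$, show that $\est\to g$ in $L^2$ as $N\to\infty$. By Fatou's lemma, any admissible constant $C$ satisfies $d/2\le C(1+d^{\tau/\sigma})$, and thus it is unbounded in $d$.
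\end{remark}

We finish with the convergence rates of \cite[Corollary~4.4]{KN}. For $s=2$ we use the rate-doubling argument of Schaback \cite{Schaback}, in the form given by Sloan and Kaarnioja \cite{SK}.

\begin{corollary}\label{cor:rate}
Let $s\in\{1,2\}$, $\epsilon>0$, $\tau:=1/\alpha+s\epsilon$ and $1/\alpha<\theta\le\min\{\tau,1\}$. Choose $\lambda=M^{-1/(s+\tau)}$, a prime $N\ge\lambda^{-2\theta}$, and the CBC vector. Then every density $f\in\cN_K^s$ satisfies
\[
\bbE\|\est-f\|_{L^2}^2\le3C_\theta^s\,\|f\|_{\cN_K^s}^2\,M^{-1/(1+\frac1{s\alpha}+\epsilon)},
\]
and the constant is bounded independently of $d$ under \eqref{eq:sum}.
\end{corollary}

\begin{proof}
Put $v:=f-\PN f$. By \eqref{eq:interp}, $\|v\|_{L^2}^2\le C_\theta\lambda\|v\|_K^2$. We have $\|v\|_K\le\|f\|_K$, and for $s=2$ also $\|v\|_K^2=\langle f,v\rangle_K\le\|f\|_{\cN_K^2}\|v\|_{L^2}$. In both cases it follows that $\|v\|_{L^2}^2\le(C_\theta\lambda)^s\|f\|_{\cN_K^s}^2$. Apply \eqref{eq:main} with $\theta$ in place of $\tau$. Since $\lambda\le1$, its last term is at most $A_\theta/(M\lambda^\tau)=A_\theta\lambda^s$. The claim follows from $1\le A_\theta\le C_\theta$, $\|f\|_{\cN_K^s}\ge\widehat f(\boldsymbol0)=1$ and $\lambda^s=M^{-1/(1+\frac1{s\alpha}+\epsilon)}$.
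\end{proof}

\section{Conclusions}\label{sec:concl}

In this paper, we derived the MISE bounds of \cite{KN} from the Pythagorean theorem and the variance of a sample mean. Measuring the error of the unrestricted estimator in the norm $\|\cdot\|_\lambda$ allowed both smoothness regimes, and all those between them, to be treated in one calculation. In Korobov spaces, two elementary lemmas replaced the lattice approximation theory on which the original proof relies.

Section~\ref{sec:general} uses nothing about $V_N$ except that it is a closed subspace of $\cN_K$. Theorem~\ref{thm:general} therefore also applies to conforming spline or sparse-grid spaces, for which only the error of the $\cN_K$-orthogonal projection remains to be estimated.

\end{document}
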